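\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\newcommand{\csigma}{\widetilde{\sigma}}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\lv}{\lvert}
\newcommand{\rv}{\rvert}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\kC}{\mathfrak{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Variational status of the weighted $\sigma_k$-curvatures]{A short proof of the variational characterization of the weighted $\sigma_k$-curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{smooth metric measure space; $\sigma_k$-curvature; Codazzi tensor; quasi-Einstein}
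\subjclass[2020]{Primary 53C21; Secondary 35J60, 58E11}
\begin{abstract}
 Case proved that for $k\leq m+n$, the weighted $\sigma_k$-curvature is conformally variational exactly when $k\leq2$ or the weighted conformal class is locally flat.  We give a short, self-contained proof by computing in the representative with constant density, where only the Ricci identity and the contracted Bianchi identity of a single Riemannian metric are needed.  The proof covers all dimensions, all scales and all $k$.  It also yields Case's stability theorem for quasi-Einstein manifolds without a flatness hypothesis.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A basic question about a curvature prescription problem is whether it is the Euler equation of a functional.  For the $\sigma_k$-curvature in a Riemannian conformal class, this is so when $k\leq2$ or the class is locally conformally flat~\cite{BrendleViaclovsky,Viaclovsky}.  Branson and Gover~\cite{BransonGover} showed that there are no other cases with $k$ at most the dimension.

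Case extended this characterization first to manifolds with density~\cite{CaseDensity} and then to smooth metric measure spaces~\cite{Case}.  Later Khaitan~\cite{Khaitan} used the weighted ambient metric~\cite{CaseKhaitan} to construct variational invariants which agree with the weighted $\sigma_k$-curvatures of scale zero when $k\leq2$ or the class is flat.  That gives a second route to the sufficiency of these conditions in scale zero.  For their necessity, we know of no proof other than the one in~\cite{Case}.

The purpose of this article is to give a simpler proof of both implications.  We first recall the definitions from~\cite{Case}.

Let $M^n$, $n\geq1$, be a connected manifold without boundary, fix $m>0$ and $\mu\in\bR$, and put $N:=m+n$.  A metric $g$ and a positive function $v=e^{-\phi/m}$ make $(M^n,g,v,m,\mu)$ a \emph{smooth metric measure space}.  Its volume element is $d\nu:=v^m\dvol_g$, and its weighted Ricci and scalar curvatures are
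\begin{align*}
 \Ric_\phi^m & := \Ric_g - mv^{-1}\nabla_g^2v, \\
 R_\phi^m & := R_g - 2mv^{-1}\Delta_gv + m(m-1)v^{-2}\left(\mu-\lv dv\rv_g^2\right) .
\end{align*}
From these one forms
\[ P_\phi^m := \Ric_\phi^m - \frac{R_\phi^m}{2(N-1)}g, \qquad J_\phi^m := \frac{N-2}{2(N-1)}R_\phi^m, \qquad Y_\phi^m := J_\phi^m-\tr_gP_\phi^m . \]
For a number $y$ and a self-adjoint endomorphism $P$, the quantities $\sigma_k^m=\sigma_k^m(y;P)$ are determined by $\sigma_0^m=1$ and Newton's recursion
\begin{equation}
 \label{eqn:recursion}
 k\sigma_k^m = \sum_{j=0}^{k-1}(-1)^j\sigma_{k-1-j}^m\,p_{j+1}, \qquad p_j := m\left(\frac{y}{m}\right)^j+\tr P^j .
\end{equation}
The \emph{weighted $\sigma_k$-curvature with scale $\kappa\in\bR$} is
\[ \csigma_{k,\phi}^m := \sigma_k^m\left(Y_\phi^m+m\kappa v^{-1};g^{-1}P_\phi^m\right) , \]
written $\sigma_{k,\phi}^m$ when $\kappa=0$.

The \emph{weighted conformal class} $\kC$ of $(g,v)$ consists of the pairs $(\rho^2g,\rho v)$ with $\rho$ a positive function.  It is \emph{locally conformally flat in the weighted sense} if near each point it has a representative $(g_K,1)$ with $g_K$ of constant sectional curvature $K$, where $K=-\mu$ if $m\not=1$ and $K$ is arbitrary if $m=1$.  When $n=1$ this always holds.  One calls $\csigma_{k,\phi}^m$ \emph{variational in $\kC$} if some $\mS\colon\kC\to\bR$ satisfies
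\begin{equation}
 \label{eqn:variational}
 \left.\frac{d}{dt}\right|_{t=0}\mS\left(e^{-2t\psi/N}g,e^{-t\psi/N}v\right) = \int_M\csigma_{k,\phi}^m\psi\,d\nu
\end{equation}
for every $(g,v)\in\kC$ and every compactly supported $\psi\in C^\infty(M)$.

\begin{thm}
 \label{thm:variational}
 Let $k\in\bN$, let $\kappa\in\bR$, and let $\kC$ be a weighted conformal class on $(M^n,m,\mu)$.  The curvature $\csigma_{k,\phi}^m$ is variational in $\kC$ if and only if one of the following holds:
 \begin{enumerate}
  \item $k\leq2$;
  \item $\kC$ is locally conformally flat in the weighted sense;
  \item $m\in\bN$ and $k>m+n$, in which case $\csigma_{k,\phi}^m$ is identically zero.
 \end{enumerate}
\end{thm}

This is~\cite[Theorem~1.1]{Case}.  The trivial alternative~(3) is not listed there, but is excluded in the detailed statement~\cite[Theorem~5.2]{Case}, which asserts necessity for $k\leq m+n$.  Theorem~\ref{thm:variational} also settles the remaining range, where $m\notin\bN$ and $k>m+n$.

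The proof in~\cite{Case} works at an arbitrary representative of $\kC$.  It needs the weighted Weyl and Cotton tensors, their conformal transformation laws, the weighted Bianchi identities, and the theorem that the weighted Weyl tensor detects flatness, which is stated there for $n\geq3$.  The linearization of $\csigma_{k,\phi}^m$ and the divergences of the weighted Newton tensors are found by inductions with power sums.  Necessity is then reduced to $k=3$ by an asymptotic expansion along conformal factors with large gradient.

None of these steps is needed here.  The class $\kC$ contains exactly one pair $(h,1)$, and its other elements are the pairs $(u^{-2}h,u^{-1})$.  We write $\csigma_{k,\phi}^m$ as a combination of the \emph{ordinary} symmetric functions $\sigma_j(H)$ of a tensor $H=\nabla^2u+uQ-aI$ which is \emph{affine} in $u$.  The obstruction to being variational is then a sum of terms which are homogeneous in $H$, each of a different degree (Proposition~\ref{prop:linearization}).  The sum is empty if $k\leq2$, and it vanishes in the flat case because $H$ is then a Codazzi tensor.  Conversely, the vanishing of its linear term shows directly that $h$ has constant curvature, which is the definition of flatness.

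Some ingredients are shared with the earlier proofs.  The criterion of a self-adjoint linearization, and the idea of testing it by varying the Hessian of the conformal factor at one point, are used in~\cite{BransonGover,Case}.  Up to a factor, $H$ is Case's tensor $P_\phi^m-\widetilde{Z}_\phi^mg$; cf.\ \cite[Lemma~7.1]{Case}.  The calculus of Newton tensors goes back to Reilly~\cite{Reilly}.  The use of a measure to single out a conformal metric appears in work of Chang, Gursky and Yang~\cite{ChangGurskyYang}.

The obstruction vanishes to second order at a quasi-Einstein structure.  As a by-product we obtain the stability theorem~\cite[Theorem~1.2]{Case}, without the assumption made there that $\kC$ is flat when $k\geq3$.  Denote by $\kC_1\subset\kC$ the set of pairs with $\int_Md\nu=1$, and put $\mF_k:=\int_M\sigma_{k,\phi}^m\,d\nu$.

\begin{thm}
 \label{thm:stable}
 Let $k\in\bN$, let $M$ be closed, and let $(g,v)\in\kC_1$ satisfy $P_\phi^m=\lambda g$ and $J_\phi^m=N\lambda$ with $\lambda>0$ constant.  Then $(g,v)$ is critical for $\mF_k\colon\kC_1\to\bR$.  The second variation there is positive definite if $k<N/2$ and negative definite if $N/2<k\leq N$.
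\end{thm}

Khaitan~\cite{Khaitan} proved an analogous result for his invariants.  The variations of the unweighted $\sigma_k$-curvature at a general Einstein metric are computed in~\cite{ChenShanYe}.

Section~\ref{sec:algebra} records two facts about symmetric functions.  Section~\ref{sec:smms} expresses the weighted curvatures in terms of $h$ and $u$.  Section~\ref{sec:variational} completes the proof of Theorem~\ref{thm:variational}, and Section~\ref{sec:stable} deduces Theorem~\ref{thm:stable}.

\section{Algebraic preliminaries}
\label{sec:algebra}

For a self-adjoint endomorphism $H$ of $\bR^n$, write $\det(I+tH)=\sum_j\sigma_j(H)t^j$.  The weighted symmetric functions reduce to these after a shift.

\begin{lem}
 \label{lem:shift}
 For every $w\in\bR$,
 \[ \sigma_k^m(mw;wI+H) = \sum_{j=0}^k\binom{N-j}{k-j}w^{k-j}\sigma_j(H) . \]
 If $m\in\bN$ and $k>N$, then $\sigma_k^m\equiv0$.
\end{lem}

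\begin{proof}
 The recursion~\eqref{eqn:recursion} says that the formal series $\sum_k\sigma_k^mt^k$ has logarithmic derivative $\sum_j(-t)^jp_{j+1}$.  It therefore equals $(1+ty/m)^m\det(I+tP)$; cf.\ \cite[Proposition~2.12]{Case}.  For $m\in\bN$ this is a polynomial of degree at most $N$.  For $y=mw$ and $P=wI+H$ it is $\sum_j(1+tw)^{N-j}\sigma_j(H)t^j$, and we take the coefficient of $t^k$.
\end{proof}

The \emph{Newton tensors} of $H$ are given by $T_{-1}=0$ and
\begin{equation}
 \label{eqn:newton}
 T_j = \sigma_j(H)I - T_{j-1}H , \qquad j\geq0 .
\end{equation}
Equivalently, $\sum_jT_jt^j=\det(I+tH)(I+tH)^{-1}$.  The formula for the derivative of a determinant thus shows that the derivative of $\sigma_j$ at $H$ is $\lp T_{j-1},\cdot\rp$.

Now let $H$ be a field of self-adjoint endomorphisms on a Riemannian manifold.  Define its \emph{Codazzi defect} $C$, and the vector fields $C\cdot B$ and $\delta B$ associated to a self-adjoint field $B$, by
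\begin{gather*}
 C(x,y) := (\nabla_xH)y-(\nabla_yH)x, \\
 \lp C\cdot B,x\rp := \sum_i\lp C(x,e_i),Be_i\rp, \qquad \lp\delta B,x\rp := \sum_i\lp(\nabla_{e_i}B)x,e_i\rp ,
\end{gather*}
where $\{e_i\}$ is an orthonormal basis.  We also write $\delta$ for the divergence of a vector field.

\begin{lem}
 \label{lem:div}
 For $j\geq1$, the vector $\delta T_j$ is a polynomial in $(C,H)$ which is linear in $C$ and homogeneous of degree $j-1$ in $H$.  Moreover,
 \[ \delta T_1 = C\cdot I, \qquad \delta T_2 = T_1(C\cdot I)-C\cdot H . \]
\end{lem}

\begin{proof}
 The divergence of~\eqref{eqn:newton} is
 \[ \lp\delta T_j,x\rp = \lp T_{j-1},\nabla_xH\rp - \sum_i\lp(\nabla_{e_i}H)x,T_{j-1}e_i\rp - \lp\delta T_{j-1},Hx\rp . \]
 That is, $\delta T_j=C\cdot T_{j-1}-H\,\delta T_{j-1}$.  All claims follow, as $T_0=I$ and $T_1=(\tr H)I-H$.
\end{proof}

\section{The representative with constant density}
\label{sec:smms}

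If $N=2$, then $m=n=1$, the class $\kC$ is flat, and $P_\phi^m$ and $J_\phi^m$ vanish.  Then $\csigma_{k,\phi}^m$ is a function of $v$ alone, and so is variational.  From now on we assume $N\not=2$.

The metric $h:=v^{-2}g$ is the same for all $(g,v)\in\kC$.  Hence $\kC$ is parameterized by the positive functions $u$ through
\[ (g,v)=(u^{-2}h,u^{-1}), \qquad d\nu=u^{-N}\dvol_h . \]
Unmarked derivatives, norms and curvatures refer to $h$, which we also use to regard symmetric two-tensors as endomorphisms.  Set
\begin{equation}
 \label{eqn:Qc}
 Q := \frac{\Ric-(m-1)\mu I}{N-2}, \qquad c := \frac{\tr Q-(m-1)\mu}{N-1}, \qquad a := \frac{\kappa}{N-2} .
\end{equation}
These do not depend on $u$.  To each $u$ we associate
\[ H := \nabla^2u+uQ-aI, \qquad w := au-\frac{1}{2}\left(\lv\nabla u\rv^2+cu^2\right) , \]
and we let $T_j$ and $C$ be the Newton tensors and the Codazzi defect of this $H$.

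\begin{lem}
 \label{lem:gauge}
 The curvatures of $(g,v)=(u^{-2}h,u^{-1})$ satisfy
 \[ g^{-1}P_\phi^m = (N-2)(wI+uH), \qquad Y_\phi^m+m\kappa v^{-1} = (N-2)mw . \]
\end{lem}

\begin{proof}
 The standard formulas for a conformal change~\cite[Theorem~1.159]{Besse} give
 \begin{align*}
  g^{-1}\Ric_g & = u^2\Ric+(n-2)u\nabla^2u+\left(u\Delta u-(n-1)\lv\nabla u\rv^2\right)I, \\
  v^{-1}g^{-1}\nabla_g^2v & = -u\nabla^2u+\lv\nabla u\rv^2I ,
 \end{align*}
 and $v^{-2}\lv dv\rv_g^2=\lv\nabla u\rv^2$.  Therefore
 \begin{align*}
  g^{-1}\Ric_\phi^m & = u^2\Ric+(N-2)u\nabla^2u+\left(u\Delta u-(N-1)\lv\nabla u\rv^2\right)I, \\
  \frac{R_\phi^m}{2(N-1)} & = u\Delta u-\frac{N}{2}\lv\nabla u\rv^2+\frac{R+m(m-1)\mu}{2(N-1)}u^2 .
 \end{align*}
 By~\eqref{eqn:Qc}, the last coefficient equals $(m-1)\mu+\frac{N-2}{2}c$, and subtracting gives the first claim.  The same coefficient also equals $\tr Q-\frac{N}{2}c$, so that $J_\phi^m+m\kappa u=(N-2)(Nw+u\tr H)$.  Subtracting $\tr_gP_\phi^m$ gives the second claim.
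\end{proof}

Lemma~\ref{lem:shift} and Lemma~\ref{lem:gauge} show that
\begin{equation}
 \label{eqn:E}
 \csigma_{k,\phi}^m = (N-2)^ku^{N+1}E(u), \qquad E(u) := \sum_{j=0}^kf_j\sigma_j(H),
\end{equation}
where
\[ f_j := \binom{N-j}{k-j}u^{j-N-1}w^{k-j} . \]
Regard $f_j$ as a function of two independent variables $u$ and $w$.  Then $\partial_wf_k=0$ and
\begin{equation}
 \label{eqn:f}
 \partial_wf_j = (N-j)u^{-1}f_{j+1} = -\partial_uf_{j+1}, \qquad 0\leq j<k .
\end{equation}

The derivatives of $H$ and $w$ will enter only through $C$ and the vector field
\[ \eta := u^{-1}\left(\nabla w+H\nabla u\right) . \]
The next lemma shows that both depend only on the one-jet of $u$.  Our sign convention is $\Rm(x,y)=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$.

\begin{lem}
 \label{lem:jets}
 For every $u$,
 \begin{align}
  \label{eqn:eta} \eta & = (Q-cI)\nabla u-\tfrac{1}{2}u\nabla c, \\
  \label{eqn:C} C(x,y) & = \Rm(x,y)\nabla u+du(x)Qy-du(y)Qx+u\bigl((\nabla_xQ)y-(\nabla_yQ)x\bigr), \\
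  \label{eqn:trace} C\cdot I & = -(N-1)\eta .
 \end{align}
\end{lem}

\begin{proof}
 Differentiating $w$ gives~\eqref{eqn:eta}, and the Ricci identity gives~\eqref{eqn:C}.  The trace of~\eqref{eqn:C} is
 \[ C\cdot I = \bigl((\tr Q)I-Q-\Ric\bigr)\nabla u+u\left(\nabla\tr Q-\delta Q\right) . \]
 By~\eqref{eqn:Qc}, the first bracket is $-(N-1)(Q-cI)$.  By the contracted Bianchi identity, the second is $\frac{1}{2}\nabla\tr Q=\frac{N-1}{2}\nabla c$.
\end{proof}

These two quantities detect flatness.

\begin{lem}
 \label{lem:flat}
 The class $\kC$ is locally conformally flat in the weighted sense if and only if $\eta=0$ and $C=0$ for every $u$.
\end{lem}

\begin{proof}
 Since $(h,1)$ is, even locally, the only representative with $v=1$, flatness means that there is a constant $K$ with
 \begin{equation}
  \label{eqn:flat}
  \Rm(x,y)z=K\bigl(\lp y,z\rp x-\lp x,z\rp y\bigr), \qquad (m-1)(K+\mu)=0 .
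 \end{equation}
 If~\eqref{eqn:flat} holds, then~\eqref{eqn:Qc} gives $Q=KI$ and $c=K$, so~\eqref{eqn:eta} and~\eqref{eqn:C} vanish.

 Conversely, suppose that they vanish for every $u$.  Since $u>0$ and $\nabla u$ can be prescribed freely at a point, \eqref{eqn:eta} shows that $Q=cI$ with $c$ constant.  Now~\eqref{eqn:C} gives the first equation of~\eqref{eqn:flat} with $K=c$.  The definition of $c$ reads $(N-1)c=nc-(m-1)\mu$, which is the second.
\end{proof}

\section{The variational characterization}
\label{sec:variational}

We compute the linearization $L\psi:=\left.\frac{d}{dt}\right|_{t=0}E(u+t\psi)$ of the operator in~\eqref{eqn:E}.

\begin{prop}
 \label{prop:linearization}
 For each $u$ there are a self-adjoint field $A$ and a function $q$ such that $L\psi=\delta(A\nabla\psi)-\lp X,\nabla\psi\rp+q\psi$, where
 \begin{equation}
  \label{eqn:X}
  X = \sum_{j=2}^{k-1}f_{j+1}\bigl(\delta T_j+(N-j)T_{j-1}\eta\bigr) .
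 \end{equation}
\end{prop}

\begin{proof}
 Up to multiples of $\psi$, the variations of $H$ and $w$ are $\nabla^2\psi$ and $-\lp\nabla u,\nabla\psi\rp$.  Thus $L$ has the stated form with
 \[ A=\sum_{j=1}^kf_jT_{j-1}, \qquad X=\delta A+\sum_{j=0}^{k-1}(\partial_wf_j)\sigma_j(H)\nabla u . \]
 The product rule and the relation $\partial_uf_{j+1}=-\partial_wf_j$ give
 \[ \delta A = \sum_{j=0}^{k-1}\Bigl[f_{j+1}\,\delta T_j+(\partial_wf_j)\bigl(T_{j-1}\nabla w-T_j\nabla u\bigr)\Bigr] . \]
 Since $\sigma_j(H)I-T_j=T_{j-1}H$, we obtain
 \[ X = \sum_{j=0}^{k-1}\Bigl[f_{j+1}\,\delta T_j+(\partial_wf_j)T_{j-1}\bigl(\nabla w+H\nabla u\bigr)\Bigr] . \]
 By~\eqref{eqn:f} and the definition of $\eta$, these summands are those of~\eqref{eqn:X}.  The one with $j=0$ is trivially zero, and the one with $j=1$ is zero by Lemma~\ref{lem:div} and~\eqref{eqn:trace}.
\end{proof}

Integration by parts shows that for compactly supported $\psi$ and $\chi$,
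\begin{equation}
 \label{eqn:green}
 \int_M\left(\chi L\psi-\psi L\chi\right)\dvol_h = \int_M\lp X,\psi\nabla\chi-\chi\nabla\psi\rp\dvol_h .
\end{equation}
The classical self-adjointness criterion therefore takes the following form (cf.\ \cite{BransonGover,Case}).

\begin{lem}
 \label{lem:criterion}
 The curvature $\csigma_{k,\phi}^m$ is variational in $\kC$ if and only if $X=0$ for every $u$.
\end{lem}

\begin{proof}
 Put $\omega=\ln u$ and $F(\omega)=uE(u)$.  By~\eqref{eqn:E}, condition~\eqref{eqn:variational} says that $F$ is the $L^2(\dvol_h)$-gradient of a constant multiple of $\mS$.  Note that $DF_\omega[\psi]=uL(u\psi)+F(\omega)\psi$ is formally self-adjoint if and only if $L$ is.

 If $F$ is a gradient, then equality of mixed partial derivatives makes $DF_\omega$, and hence $L$, formally self-adjoint.  Taking $\chi=\psi\xi$ in~\eqref{eqn:green} gives $\int_M\psi^2\lp X,\nabla\xi\rp\dvol_h=0$ for all $\psi,\xi\in C_0^\infty(M)$.  Hence $X=0$.

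 If $X=0$ for every $u$, then every $DF_\omega$ is formally self-adjoint.  Choose a base point $\omega_0$ in each coset of $C_0^\infty(M)$, taking $\omega_0=0$ if $M$ is closed.  For $\omega\in C_0^\infty(M)$ set
 \[ S(\omega_0+\omega) := \int_0^1\!\!\int_M\omega F(\omega_0+s\omega)\dvol_h\,ds . \]
 By self-adjointness, the derivative of $S$ in the direction $\psi$ is
 \[ \int_0^1\!\!\int_M\psi\,\frac{d}{ds}\bigl(sF(\omega_0+s\omega)\bigr)\dvol_h\,ds = \int_M\psi F(\omega_0+\omega)\dvol_h . \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variational}]
 If $k\leq2$, the sum~\eqref{eqn:X} is empty.  If $\kC$ is flat, each summand is zero by Lemma~\ref{lem:div} and Lemma~\ref{lem:flat}.  In both cases $\csigma_{k,\phi}^m$ is variational by Lemma~\ref{lem:criterion}.  In case~(3) it vanishes by Lemma~\ref{lem:shift}.

 Conversely, suppose that $\csigma_{k,\phi}^m$ is variational, so that $X=0$ for every $u$, and that neither~(1) nor~(3) holds.  Then $k\geq3$ and $N\notin\{3,\dotsc,k-1\}$, so $\binom{N-3}{k-3}\not=0$.

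 Fix a point $p$ and the one-jet of $u$ at $p$.  By Lemma~\ref{lem:jets}, this fixes $w$, $\eta$ and $C$ at $p$, while $H(p)$ remains an arbitrary self-adjoint endomorphism.  By Lemma~\ref{lem:div}, the $j$-th summand of~\eqref{eqn:X} is homogeneous of degree $j-1$ in $H(p)$.  Hence each summand vanishes separately.  By Lemma~\ref{lem:div} and~\eqref{eqn:trace}, the summand with $j=2$ is $-f_3(T_1\eta+C\cdot H)$.  Now $f_3\not=0$ whenever $w\not=0$, which holds for a dense set of one-jets.  By continuity, for every one-jet,
 \begin{equation}
  \label{eqn:test}
  (\tr H)\eta-H\eta+C\cdot H = 0 \qquad\text{for all self-adjoint $H$ on $T_pM$.}
 \end{equation}

 Take $H=I$.  Using~\eqref{eqn:trace}, we get $0=(n-1)\eta-(N-1)\eta=-m\eta$.  Thus $\eta=0$, and~\eqref{eqn:test} now says that $\lp C(x,y),z\rp$ is skew in $y$ and $z$.  It is also skew in $x$ and $y$, so it equals one third of its cyclic sum.  That sum is zero for the Codazzi defect of any self-adjoint field.  Thus $C=0$ as well, and $\kC$ is flat by Lemma~\ref{lem:flat}.
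\end{proof}

\section{Stability of quasi-Einstein manifolds}
\label{sec:stable}

In this section $M$ is closed and $\kappa=0$.  As in~\cite{Case,Viaclovsky}, we compute the second variation of $\mF_k$ and then apply a Lichnerowicz estimate.  The estimate is known (cf.\ \cite{BakryQian}), and we include the short proof of its strict form.

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
 Since $P_\phi^m\not=0$, we have $N\not=2$, and the hypotheses give $\Ric_\phi^m=\frac{2(N-1)\lambda}{N-2}g$.  On a circle, $\Ric_\phi^m=-mv^{-1}\nabla_g^2v$ vanishes somewhere.  Hence $n\geq2$ and $N>2$.

 Let $u_t$ describe a smooth curve in $\kC_1$ through $(g,v)$ and put $\psi=\dot u/u$, so that $\int_M\psi\,d\nu=0$ for all $t$.  At $t=0$, Lemma~\ref{lem:gauge} gives $H\equiv0$ and $w\equiv\lambda/(N-2)$.  Therefore $C$ and $\eta$ vanish at $t=0$, and $\sigma_{k,\phi}^m$ equals a constant $\overline{\sigma}$ there.  Each summand of~\eqref{eqn:X} is linear in $(C,\eta)$ and of positive degree in $H$.  Hence $X=O(t^2)$.

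 Since $\kappa=0$, the operator $E$ is homogeneous of degree $2k-N-1$, and so $Lu=(2k-N-1)E(u)$.  Differentiating $\mF_k=(N-2)^k\int_MuE(u)\dvol_h$ and applying~\eqref{eqn:green} to $u$ and $\dot u$ yields
 \[ \frac{d}{dt}\mF_k = (2k-N)\int_M\left(\sigma_{k,\phi}^m-\overline{\sigma}\right)\psi\,d\nu+O(t^2) . \]
 In particular, $(g,v)$ is critical.  At $t=0$, only the terms $j=0,1$ of~\eqref{eqn:E} contribute to the derivative of $\sigma_{k,\phi}^m$, and
 \begin{align*}
  \dot\sigma_{k,\phi}^m & = \binom{N-1}{k-1}\lambda^{k-1}(N-2)\bigl(N\dot w+u\tr\dot H\bigr) \\
  & = \binom{N-1}{k-1}\lambda^{k-1}\bigl((N-2)\Delta_\phi\psi+2N\lambda\psi\bigr) .
 \end{align*}
 Here $\Delta_\phi\psi:=\Delta_g\psi-\lp d\phi,d\psi\rp_g=u^2\Delta\psi-(N-2)u\lp\nabla u,\nabla\psi\rp$.  Consequently
 \begin{equation}
  \label{eqn:second}
  \left.\frac{d^2}{dt^2}\right|_{t=0}\mF_k = (N-2k)\binom{N-1}{k-1}\lambda^{k-1}\int_M\left((N-2)\lv d\psi\rv_g^2-2N\lambda\psi^2\right)d\nu .
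 \end{equation}

 Finally, let $-\Delta_\phi\xi=\Lambda\xi$ with $\Lambda>0$ and $\int_M\xi^2\,d\nu=1$.  Bochner's formula, integrated against $d\nu$, reads
 \[ \Lambda^2 = \int_M\left(\lv\nabla_g^2\xi\rv_g^2+\frac{1}{m}\lp d\phi,d\xi\rp_g^2\right)d\nu+\frac{2(N-1)\lambda}{N-2}\Lambda . \]
 By the Cauchy--Schwarz inequality, the integrand is at least $(\Delta_\phi\xi)^2/N$.  At a maximum of $\xi$ we have $d\xi=0$ and $\xi>0$, so there it is at least $(\Delta_\phi\xi)^2/n>(\Delta_\phi\xi)^2/N$.  Thus the integral exceeds $\Lambda^2/N$, and $\Lambda>2N\lambda/(N-2)$.  It follows that the integral in~\eqref{eqn:second} is positive for every nonzero $\psi$ of mean zero.  Since $\binom{N-1}{k-1}>0$ for $k\leq N$, the proof is complete.
\end{proof}

\begin{remark}
 On closed manifolds with $v>0$, Theorem~\ref{thm:stable} has content only for classes which are not flat.  Indeed, in a flat class the equation $H=0$ gives $\Delta u+nKu=0$.  Integrating shows that $K=0$, so $u$ is constant and $\lambda=0$.
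\end{remark}

\end{document}
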